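\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Claim}{Claim}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Geometric direct finiteness over arbitrary groups]{A geometric criterion for Kaplansky's direct finiteness over arbitrary groups}
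\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A10, 14F20, 16S34, 20C07, 37B15, 68Q80}
\keywords{direct finiteness, group ring, near ring, surjunctivity, algebraic variety, retract, cellular automata}

\begin{abstract}
Phung proved that the monoid of algebraic cellular automata over a surjunctive group is directly finite for every alphabet variety $X$. Non-surjunctive groups are now known to exist. We determine the varieties $X$ for which the conclusion holds over every group, among all varieties in characteristic zero and among complete varieties in any characteristic. The criterion involves only the retractions between connected components of the powers of $X$. We also find, in any characteristic, the exact condition on the group under which the conclusion holds for all varieties of bounded dimension with a bounded number of top-dimensional connected components. As an application, the near ring $R(k,G)$ is directly finite if and only if the group ring $k[G]$ is.
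\end{abstract}
\maketitle

\section{Introduction}

A monoid or a ring is \emph{directly finite} if $ab=1$ implies $ba=1$. Kaplansky \cite[pp.~122--123]{kap} showed that for a field $k$ of characteristic zero and any group $G$, the ring $k[G]$ is \emph{stably finite}, meaning that all the rings $\Mat_d(k[G])$ are directly finite. Elek and Szab\'o \cite{elek} obtained the same conclusion over any field when $G$ is sofic. For general groups it fails in positive characteristic. OpenAI found counterexamples in characteristic two and in one odd characteristic \cite{oai-2,oai-odd}, and Bunina, Lee, Miasnikov and Muliarchyk \cite{blmm} treated all odd characteristics.

This paper concerns the nonlinear form of the problem. Given a set $A$, a map $\tau\colon A^G\to A^G$ is a \emph{cellular automaton} if there are a finite \emph{memory set} $M\subset G$ and a \emph{local map} $\mu\colon A^M\to A$ with
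\[
\tau(x)(g)=\mu\big((x(gm))_{m\in M}\big)\qquad(x\in A^G,\ g\in G).
\]
We call $G$ \emph{$m$-surjunctive} if injective cellular automata $A^G\to A^G$ are surjective whenever $|A|\le m$, and \emph{surjunctive} if this holds for all $m$. Throughout, $K$ is an algebraically closed field. A \emph{variety} is a nonempty reduced separated $K$-scheme of finite type, which we identify with its set of $K$-points. For a variety $X$, the cellular automata $X^G\to X^G$ whose local map is a morphism form a monoid $CA_{alg}(G,X,K)$. Their study goes back to Gromov \cite{gromov}; see also \cite{ccp}.

The main theorem of Phung \cite[Theorem~C]{phung} says that $CA_{alg}(G,X,K)$ is directly finite when $G$ is surjunctive. For local maps that are homomorphisms of algebraic groups, the hypothesis was weakened in \cite{phung-weak}. The groups of \cite{oai-2,oai-odd,blmm} are not surjunctive, so the hypothesis cannot be removed for all $X$, even among finite sets. Our first aim is to decide for which $X$ it can be removed.

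Let $X_a$, $a\in J$, be the connected components of $X$. We regard $J$ as the standard basis of $\N^J$, where $0\in\N$. For $c\in\N^J$, put $|c|=\sum_a c_a$ and $X^c=\prod_a X_a^{c_a}$. We write
\[
c\preceq c'\quad\text{if $|c|=|c'|$ and $X^c$ is a retract of $X^{c'}$.}
\]
Here $Y$ is a \emph{retract} of $Z$ if $\Id_Y$ is a composition of morphisms $Y\to Z\to Y$. The relation $\preceq$ is a preorder compatible with addition. A vector is \emph{mixed} if at least two of its coordinates are nonzero.

\begin{definition}\label{d:rep}
The variety $X$ is \emph{replicating} if there is a nonempty finite set $\cS\subset\N^J$ of mixed vectors such that, for all $s\in\cS$ and $a\in J$,
\[
s+na\preceq 2s'+r\qquad\text{for some } n\in\N,\ s'\in\cS,\ r\in\N^J.
\]
\end{definition}

Informally, one member of $\cS$ can be turned into two by consuming copies of any given component. No group appears in the definition. Our main result is:

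\begin{theoremletter}\label{t:A}
There is a countable group $G_0$ with the following property. Let $X$ be a variety over $K$, and suppose that $K$ has characteristic zero or that $X$ is complete. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $CA_{alg}(G,X,K)$ is directly finite for every group $G$;
\item $CA_{alg}(G_0,X,K)$ is directly finite;
\item $X$ is not replicating.
\end{enumerate}
\end{theoremletter}

\begin{example*}
The following cases are checked in Section~\ref{s:applications}. Over $\C$, condition (i) holds for the disjoint union of $\A^1$ and any finite set, and for $\mathbb G_m\sqcup\A^2\sqcup\A^2$. It fails for $\A^1\sqcup\A^1\sqcup\{\mathrm{pt}\}$. It holds for the disjoint union of two non-isogenous elliptic curves, but fails for certain pairs of non-isomorphic ones. In any characteristic, it holds for every complete variety with exactly one connected component of maximal dimension.
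\end{example*}

Our second result identifies what is needed from the group. Let $m(X)$ be the number of connected components of $X$ of dimension $\dim X$.

\begin{theoremletter}\label{t:B}
Let $G$ be a group, let $K$ have any characteristic, and let $d,m\ge1$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $CA_{alg}(G,X,K)$ is directly finite for every variety $X$ with $\dim X\le d$ and $m(X)\le m$;
\item $\Mat_d(K[G])$ is directly finite and $G$ is $m$-surjunctive.
\end{enumerate}
\end{theoremletter}

Group algebras of surjunctive groups are stably finite (\cite[Theorem~B]{phung}; see \cite{ccp-model} for an independent proof), so Theorem~\ref{t:B} contains Phung's theorem. Note that every group is $1$-surjunctive.

For a field $k$, let $R(k,G)$ be the near ring of \cite{phung-2020}, that is, $k[X_g\colon g\in G]$ with the product $\alpha\star\beta$ obtained by substituting the translate $g\beta$ for each variable $X_g$ of $\alpha$. It is directly finite for surjunctive groups by \cite[Theorem~5.1]{phung}. The exact statement is:

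\begin{theoremletter}\label{t:C}
For every field $k$ and every group $G$, the near ring $R(k,G)$ is directly finite if and only if $k[G]$ is directly finite.
\end{theoremletter}

The standing assumption of Theorem~\ref{t:A} cannot be dropped: in the characteristics covered by \cite{oai-2,blmm}, the line $\A^1$ satisfies (iii) but not (i). For non-complete varieties in positive characteristic we do not obtain a full classification. We do show that (ii) always implies (iii), and that (iii) implies direct finiteness over every group $G$ for which $K[G]$ is stably finite.

Section~\ref{s:prelim} sets up the reduction to finite fields. Section~\ref{s:defects} proves a pigeonhole principle for cellular automata which is valid over every group. In Section~\ref{s:connected} we prove Theorem~\ref{t:B} and treat connected complete varieties. The two halves of Theorem~\ref{t:A} occupy Sections~\ref{s:nonrep} and~\ref{s:rep}. Only the second half relies on the recent counterexamples. Section~\ref{s:applications} contains the examples and the proof of Theorem~\ref{t:C}.

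\section{Algebraic cellular automata and finite fields}\label{s:prelim}

\subsection{One-sided inverses}
When several cellular automata are under discussion, $M$ denotes a common memory set with $1_G\in M=M^{-1}$. For finite $\Omega\subset G$, we write $\tau_\Omega^+\colon X^{\Omega M}\to X^\Omega$ for the map induced by $\tau$.

Let $\tau,\sigma\in CA_{alg}(G,X,K)$ satisfy $\sigma\tau=\Id$. The image of $\tau$ is the fixed set of $\tau\sigma$. It is therefore closed in the prodiscrete topology, and $\tau\sigma=\Id$ if and only if $\tau$ is surjective. The equation $\tau\sigma(y)(1_G)=y(1_G)$ defines a Zariski closed subset of $X^{M^2}$ which contains the image of $\tau^+_{M^2}$. Hence
\begin{equation}\label{e:dense}
\tau^+_{M^2}\text{ has dense image}\ \Longrightarrow\ \tau\sigma=\Id.
\end{equation}
In proving surjectivity we may replace $(\tau,\sigma)$ by $(\tau^n,\sigma^n)$ for any $n\ge1$.

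\begin{lemma}\label{l:power}
After such a replacement, $\tau$ and $\sigma$ map $Y^G$ into itself whenever $Y$ is an irreducible component or a connected component of $X$.
\end{lemma}

\begin{proof}
On constant configurations, $\tau$ and $\sigma$ induce endomorphisms $\varphi,\psi$ of $X$ with $\psi\varphi=\Id$. By the Ax--Grothendieck theorem \cite[10.4.11]{ega}, $\varphi$ is surjective, so it is an automorphism with inverse $\psi$. After passing to a power, $\varphi$ preserves every component $Y$. The image of $Y^M$ under either local map is then irreducible (resp.\ connected) and contains $Y$, so it equals $Y$.
\end{proof}

\subsection{Reduction}
As in \cite{phung}, we pass to finite alphabets by choosing a model over a finitely generated ring.

\begin{lemma}\label{l:reduction}
Let $\mu,\eta\colon X^M\to X$ be morphisms, and mark finitely many closed subvarieties and points of $X$. These data have a model over a finitely generated subring $R\subset K$. Given finitely many properties of the data of the kinds below, some closed fibre of the model has all of them:
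\begin{enumerate}[\rm (a)]
\item two morphisms built from $\mu$, $\eta$ and projections agree on a product of marked subvarieties, or differ at a tuple of marked points;
\item $\mu$ or $\eta$ maps a product of marked subvarieties into a marked subvariety;
\item certain marked subvarieties cover $X$, or are disjoint, or contain or avoid a marked point;
\item a marked subvariety is geometrically irreducible of a given dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
The model exists, and each property holds over a dense open subset of $\Spec R$, by \cite[\S\S8--9]{ega}. Closed points are dense in $\Spec R$ by \cite[\S10.4]{ega}.
\end{proof}

The residue field of a closed point of $\Spec R$ is finite. For any finite extension $\F_q$ of it, we obtain cellular automata on the finite alphabet of $\F_q$-points of the fibre. We denote this alphabet by $X(\F_q)$ and call these automata \emph{reductions} of the original ones.

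\section{A pigeonhole principle over arbitrary groups}\label{s:defects}

In this section $G$ is any group, $A$ is a finite set, and $\tau\colon A^G\to A^G$ is an injective cellular automaton. By compactness, there is a cellular automaton $\sigma$ with $\sigma\tau=\Id$.

\subsection{Configurations with finitely many defects}
Let $B\subset A$ be nonempty with $\tau(B^G)=B^G$. The set of \emph{defects} of $x\in A^G$ is $D(x)=\{g\colon x(g)\notin B\}$. Since $\tau$ and $\sigma$ preserve $B^G$,
\begin{equation}\label{e:near}
D(\tau x)\subset D(x)M,\qquad D(x)\subset D(\tau x)M.
\end{equation}
For finite $\Omega\subset G$ and $u\in A^\Omega$, give the \emph{cylinder} $[u]=\{u\}\times B^{G\setminus\Omega}$ the mass $\lambda[u]=|B|^{-|\Omega|}$. Finite unions of cylinders are called \emph{elementary}. They form a ring of sets, on which $\lambda$ extends to a finitely additive measure. Nonempty elementary sets have positive mass.

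The next lemma extends the balancedness of reversible cellular automata, proved by Capobianco, Kari and Taati \cite{ckt}, and uses their exchange of patterns.

\begin{lemma}\label{l:mass}
If $E$ is elementary, then so is $\tau(E)$, and $\lambda(\tau E)=\lambda(E)$.
\end{lemma}

\begin{proof}
For $u\in A^\Omega$, the set $\tau[u]$ consists of the $y$ with $D(y)\subset\Omega M$, $\sigma y\in[u]$ and $\tau\sigma y=y$. Given the first condition, the other two hold automatically at all sites outside $\Omega M^3$. So $\tau[u]$ is elementary.

Write all the sets $\tau[u]$, $u\in A^\Omega$, as unions of cylinders over one finite set $\Lambda\supset\Omega M$. Replacing $u$ by $u'$ induces a bijection $\tau[u]\to\tau[u']$ which changes no coordinate outside $\Lambda$. Counting the elements with a given restriction to $G\setminus\Lambda$, we get $\lambda(\tau[u])=\lambda(\tau[u'])$. The sets $\tau[u]$ with $u\in B^\Omega$ partition $B^G$, so the common mass is $|B|^{-|\Omega|}$.
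\end{proof}

Call $W\subset A^G$ \emph{admissible} (relative to $B$) if $|D(x)|$ is bounded on $W$ and membership of $x$ in $W$ depends only on the number of occurrences in $x$ of each letter of $A\setminus B$.

\begin{proposition}\label{p:defects}
If $W$ is admissible and $\tau(W)\subset W$, then $\tau(W)=W$.
\end{proposition}

\begin{proof}
We may assume that $G$ is infinite. We shall measure $W$ by a polynomial in a variable $t$ which plays the role of $|G|$. The valuation used is analogous to that of Ehrenborg and Readdy \cite{er} for subspace arrangements.

A \emph{flat} in $G^r$ is a nonempty subset defined by finitely many equations $g_j=g_i\gamma$, with $\gamma\in G$. The equations tie the coordinates into classes, and one coordinate in each class can be chosen freely. The number of classes is the \emph{rank}. A proper subflat has smaller rank, and since $G$ is infinite, no flat is a finite union of proper subflats. Hence the indicator functions of flats are linearly independent. They span a real algebra, whose elements we call \emph{tame}. Any function whose value depends only on which of a finite list of such equations hold is tame.

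Define a linear map $\chi$ from tame functions to $\R[t]$ by $\chi(1_F)=t^{\operatorname{rank}F}$. If $f\ge0$ is tame and nonzero, then $\chi(f)$ has positive leading coefficient. Indeed, each flat of maximal rank occurring in $f$ has a point on no other flat occurring in $f$, so its coefficient is a value of $f$.

For $\mathbf g\in G^r$ and $\mathbf h\in G^s$, each with distinct entries, put
\[
f_{r,s}(\mathbf g,\mathbf h)=\frac1{r!\,s!}\,\lambda\big\{x\in W\colon D(x)=\{g_1,\dots,g_r\},\ D(\tau x)=\{h_1,\dots,h_s\}\big\},
\]
and put $f_{r,s}=0$ on other tuples. By \eqref{e:near}, only finitely many $f_{r,s}$ are nonzero, and $f_{r,s}$ vanishes unless every $h_j$ lies in some $g_iM$ and every $g_i$ lies in some $h_jM$.

These functions are tame. Suppose that $(\mathbf g,\mathbf h)$ satisfies the last condition, and that $(\mathbf g',\mathbf h')$ satisfies the same equations with $\gamma\in M^4$ as $(\mathbf g,\mathbf h)$. Then $g_im\mapsto g_i'm$ is a well-defined bijection $\bigcup g_iM^2\to\bigcup g'_iM^2$. It sends $h_j$ to $h'_j$ and is compatible with the local map at every site of $\bigcup g_iM$. As $W$ is admissible, the two values of $f_{r,s}$ agree.

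By the support condition and inclusion--exclusion, $f_{r,s}$ is a linear combination of indicators of flats in which every class contains both some $g_i$ and some $h_j$. Such a flat projects bijectively onto a flat of the same rank in $G^r$, and likewise in $G^s$. Thus summing $f_{r,s}$ over $\mathbf h$, or over $\mathbf g$, gives a tame function with the same value of $\chi$.

For $E=W$ or $\tau(W)$, let
\[
e_r^E(\mathbf g)=\frac1{r!}\,\lambda\big\{x\in E\colon D(x)=\{g_1,\dots,g_r\}\big\}
\]
on tuples with distinct entries, and $e_r^E=0$ elsewhere. Additivity and Lemma~\ref{l:mass} give
\[
e_r^W(\mathbf g)=\sum_s\sum_{\mathbf h}f_{r,s}(\mathbf g,\mathbf h),\qquad
e_s^{\tau W}(\mathbf h)=\sum_r\sum_{\mathbf g}f_{r,s}(\mathbf g,\mathbf h).
\]
So $\sum_r\chi(e_r^W-e_r^{\tau W})=0$. Each difference is tame and nonnegative, hence zero. The elements of $W\setminus\tau(W)$ with a given defect set therefore form an elementary set of mass zero, which is empty.
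\end{proof}

\subsection{Gluing}
Suppose that $A$ is covered by a family of nonempty subsets, called \emph{pieces}. Join two pieces if they meet. The unions of the connected components of this graph partition $A$, and we call them \emph{blocks}.

\begin{proposition}\label{p:gluing}
Suppose that the local map of $\tau$ sends every product of pieces into a piece, and that $\tau(P^G)=P^G$ for every piece $P$. If at most $m$ blocks have maximal cardinality and $G$ is $m$-surjunctive, then $\tau$ is surjective.
\end{proposition}

\begin{proof}
\emph{Step 1: there is only one block.} Let $B$ be a piece of maximal cardinality. A \emph{box} is a product $\prod_{g\in G}P_g$ of pieces, all but finitely many equal to $B$. Boxes are elementary, and $\tau$ maps each box into a box. Two distinct pieces share at most $|B|-1$ letters. So two boxes whose factors differ at $n\geq 1$ sites meet in a set of mass at most $(1-1/|B|)^n$.

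For $k\ge1$, consider the chains of boxes
\[
B^G=C_0,C_1,\dots,C_k\qquad\text{with }\lambda(C_{i-1}\cap C_i)\ge1/k\text{ for all }i,
\]
and let $W_k$ be the union of their last terms. By the estimate above, the number of defects is bounded on $W_k$. The set $W_k$ is invariant under all permutations of $G$. Also, replacing the factors at some sites by $B$ throughout a chain does not decrease the masses of the intersections. Thus membership of $x$ in $W_k$ does not depend on which letters of $B$ occur outside $D(x)$. So $W_k$ is admissible.

Given a chain, choose boxes $C_i'\supset\tau(C_i)$ with $C_0'=B^G$. By Lemma~\ref{l:mass}, they again form such a chain. Hence $\tau(W_k)\subset W_k$, and Proposition~\ref{p:defects} gives $\tau(W_k)=W_k$. Since there is one block, every box is reached from $B^G$ by repeatedly replacing one factor with a piece meeting it. So $\bigcup_kW_k$ contains every configuration with finitely many defects. The image of $\tau$ is therefore dense, and being compact it equals $A^G$.

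\emph{Step 2: the general case.} Let $Q_a$, $a\in J$, be the blocks, and put $Q_u=\prod_gQ_{u(g)}$ for $u\in J^G$. Products of pieces which meet are mapped into pieces which meet. So there is a cellular automaton $\bar\tau$ on $J^G$ with $\tau(Q_u)\subset Q_{\bar\tau u}$. It fixes the constant configurations, and Step~1 gives $\tau(Q_a^G)=Q_a^G$ for all $a$.

Fix $a$ with $|Q_a|$ maximal. Put $w(b)=\log(|Q_a|/|Q_b|)\ge0$ and $J_0=w^{-1}(0)$. If $u$ equals $a$ outside a finite set, Lemma~\ref{l:mass} with $B=Q_a$ gives
\begin{equation}\label{e:weight}
\sum_gw(\bar\tau u(g))\le\sum_gw(u(g)),
\end{equation}
and equality forces $\tau(Q_u)=Q_{\bar\tau u}$. If moreover $u\in J_0^G$, we conclude that $\bar\tau u\in J_0^G$ and $\tau(Q_u)=Q_{\bar\tau u}$. By locality and compactness, these two conclusions hold for all $u\in J_0^G$. As $\tau$ is injective, $\bar\tau$ is injective on $J_0^G$. Since $|J_0|\le m$, it maps $J_0^G$ onto itself. Hence $\tau(B^G)=B^G$ for $B=\bigcup_{b\in J_0}Q_b$.

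Inequality \eqref{e:weight} extends to every $u$ with finitely many values outside $J_0$, because replacing $u$ by $a$ far from those sites changes neither side. Regard $w$ as a function on $A$. The sets $\{x\colon\sum_gw(x(g))\le k\}$ are then admissible relative to $B$ and are mapped into themselves. By Proposition~\ref{p:defects} they lie in the image of $\tau$, and their union is dense.
\end{proof}

\section{Linearization and cohomology}\label{s:connected}

\subsection{Linearization}
Let $Y$ be an irreducible variety of dimension $e$ and let $\tau\in CA_{alg}(G,Y,K)$. Suppose that $\tau$ maps the constant configuration $c$ to the constant configuration $c'$, where $c,c'$ are smooth points. The differential of the local map defines a linear cellular automaton
\[
d\tau_c\colon(T_cY)^G\to(T_{c'}Y)^G.
\]
After choosing bases it is an element of $\Mat_e(K[G])$, since this ring is isomorphic to the ring of linear cellular automata on $(K^e)^G$ \cite[Corollary~8.7.8]{csc}.

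\begin{lemma}\label{l:linear}
If $d\tau_c$ is surjective and $\sigma\in CA_{alg}(G,Y,K)$ satisfies $\sigma\tau=\Id$, then $\tau\sigma=\Id$.
\end{lemma}

\begin{proof}
The morphism $\tau^+_{M^2}$ has surjective differential at a smooth point with smooth image. It is therefore dominant, and \eqref{e:dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
To deduce (ii) from (i), take for $X$ first $\A^d$, and then a set of at most $m$ points. In the latter case every cellular automaton is algebraic, and every injective one has a left inverse.

Assume (ii), and let $X$ be as in (i). Let $\sigma\tau=\Id$, with $\tau,\sigma$ as in Lemma~\ref{l:power}. Let $Y$ be an irreducible component, of dimension $e$, and let $c$ be a smooth point of $Y$. Since $\tau$ acts on constants by an automorphism, the image $c'$ is also a smooth point. For the restrictions to $Y^G$, the chain rule gives $d\sigma_{c'}\,d\tau_c=1$. As $e\le d$, the ring $\Mat_e(K[G])$ is directly finite, so $d\tau_c$ is invertible. By Lemma~\ref{l:linear}, $\tau\sigma=\Id$ on $Y^G$.

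Suppose that $\tau\sigma\ne\Id$. Mark the irreducible components, a point in each nonempty intersection of two of them, and the entries of a pattern witnessing $\tau\sigma\ne\Id$. A product of irreducible components is irreducible, so the local map sends it into an irreducible component. Lemma~\ref{l:reduction} thus gives an injective, non-surjective reduction of $\tau$ which satisfies the first two hypotheses of Proposition~\ref{p:gluing}, with the sets $Y(\F_q)$ as pieces. The blocks correspond to the connected components of $X$. By the Lang--Weil estimate \cite{lw}, $|Y(\F_q)|\sim q^{\dim Y}$. So for large $q$ at most $m(X)$ blocks have maximal cardinality. This contradicts Proposition~\ref{p:gluing}.
\end{proof}

\subsection{Complete varieties}
For complete alphabets, $\ell$-adic cohomology lets us apply Kaplansky's theorem whatever the characteristic of $K$. We use the theorem in this form: if $L$ is a field of characteristic zero, an endomorphism of a finitely generated free $L[G]$-module which has a one-sided inverse is invertible.

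For a graded-commutative $L$-algebra $E=\bigoplus_{k\ge0}E^k$ with $E^0=L$, let $E^{\otimes G}$ be the direct limit of the graded tensor products $E^{\otimes\Omega}$ over finite $\Omega\subset G$. The group $G$ acts on it by translation.

\begin{lemma}\label{l:graded}
If $L$ has characteristic zero and $\dim_LE<\infty$, then every surjective $G$-equivariant endomorphism $T$ of the graded algebra $E^{\otimes G}$ is injective.
\end{lemma}

\begin{proof}
Choose a graded complement $V$ of $(E^{>0})^2$ in $E^{>0}$. Write $E=S/I$, where $S$ is the free graded-commutative algebra on $V$ and $I\subset(S^{>0})^2$. Then $S^{\otimes G}$ is free on $L[G]\otimes V$, and $E^{\otimes G}=S^{\otimes G}/\mathcal I$, where $\mathcal I$ is generated by the translates of $I$.

Lifting $T|_V$, we obtain an equivariant graded endomorphism $\tilde T$ of $S^{\otimes G}$ which lifts $T$. In particular $\tilde T\mathcal I\subset\mathcal I$. The map induced on the indecomposables $L[G]\otimes V$ is surjective, hence split, hence bijective by Kaplansky's theorem. Since $S^{\otimes G}$ is free on generators of positive degree, $\tilde T$ is an automorphism.

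We show by induction on $k\geq 1$ that $\tilde T$ maps the degree $k$ part $\mathcal I_k$ onto itself. Let $I'$ and $\mathcal I'$ be the ideals generated by the elements of degree less than $k$ in $I$ and $\mathcal I$, and put $E'=S/I'$. By induction, $\tilde T$ induces an automorphism $T'$ of $S^{\otimes G}/\mathcal I'=E'^{\otimes G}$. It maps the finitely generated free $L[G]$-module
\[
N=\mathcal I_k/\mathcal I'_k=L[G]\otimes(I_k/I'_k)
\]
into itself. The degree $k$ part of $E'^{\otimes G}$ is the direct sum of $L[G]\otimes E'^k$ and the $G$-invariant span of the tensors with at least two factors of positive degree. So there is an equivariant projection $\pi$ of it onto $N$. Then $\pi T'^{-1}|_N$ is a left inverse of $T'|_N$. Kaplansky's theorem gives $T'N=N$, which completes the induction. Thus $\tilde T\mathcal I=\mathcal I$, and $T$ is bijective.
\end{proof}

\begin{proposition}\label{p:complete}
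If $Y$ is a connected complete variety, in any characteristic, then $CA_{alg}(G,Y,K)$ is directly finite for every group $G$.
\end{proposition}

\begin{proof}
Take \'etale cohomology with coefficients in $\Q_\ell$, where $\ell\ne\operatorname{char}K$; see \cite[Chapter~VI]{milne}. By the K\"unneth formula, $\varinjlim_\Omega H^*(Y^\Omega)=H^*(Y)^{\otimes G}$, and the transition maps are injective. If $\sigma\tau=\Id$, then $\tau^*\sigma^*=\Id$ on this algebra. By Lemma~\ref{l:graded}, $\tau^*$ is injective.

Suppose that the image of $\tau^+_\Omega$ is not dense for some $\Omega$. It then misses a nonempty irreducible open subset $O\subset Y^\Omega$, say of dimension $e$. The composition
\[
H_c^{2e}(O)\to H^{2e}(Y^\Omega)\to H^{2e}(\overline O)
\]
is an isomorphism of one-dimensional spaces. The first map thus gives a nonzero class on $Y^\Omega$ whose restriction to $Y^\Omega\setminus O$ is zero. This class is killed by $\tau^*$, a contradiction. Now apply \eqref{e:dense}.
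\end{proof}

\section{Proof of the main result: non-replicating varieties}\label{s:nonrep}

For $I\subset J$ put $X_I=\bigcup_{a\in I}X_a$, and for $u\in J^G$ put $X_u=\prod_gX_{u(g)}\subset X^G$. Every $\tau\in CA_{alg}(G,X,K)$ induces a cellular automaton $\bar\tau$ on $J^G$ with $\tau(X_u)\subset X_{\bar\tau u}$. The following lemma shows that $\bar\tau$ respects the preorder $\preceq$. Its proof is in the spirit of Kari's block representation of reversible automata \cite{kari}.

\begin{lemma}\label{l:exchange}
Let $\tau,\sigma\in CA_{alg}(G,X,K)$ restrict to mutually inverse bijections of $X_a^G$. Let $u\in J^G$ equal $a$ outside a finite set $D$, and suppose that $\sigma\tau=\Id$ on $X_u$. Then, with $\Omega=DM$, the configuration $\bar\tau u$ equals $a$ outside $\Omega$, and in $\N^J$ we have
\[
\sum_{g\in\Omega}u(g)+|D|\,a\ \preceq\ \sum_{g\in\Omega}\bar\tau u(g)+|D|\,a .
\]
\end{lemma}

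\begin{proof}
The first assertion is clear. The two vectors correspond to the varieties
\[
Z=\prod_{g\in D}X_{u(g)}\times X_a^\Omega,\qquad Z'=\prod_{g\in\Omega}X_{\bar\tau u(g)}\times X_a^D.
\]
Fix $o\in X_a$. For a pattern $q$ on $\Omega$, let $\hat q$ be its extension by $o$ to $G$.

Given $(p,q)\in Z$, let $z=\sigma(\hat q)\in X_a^G$, and let $x\in X_u$ be obtained from $z$ by writing $p$ on $D$. Put $i(p,q)=(\tau(x)|_\Omega,z|_D)\in Z'$.

Given $(p',q')\in Z'$, let $x'=\sigma(\hat p')$, which lies in $X_u$ because $\bar\sigma\bar\tau u=u$. Let $z'\in X_a^G$ be obtained from $x'$ by writing $q'$ on $D$. Put $\rho(p',q')=(x'|_D,\tau(z')|_\Omega)\in Z$.

Both $i$ and $\rho$ are morphisms. Let $(p',q')=i(p,q)$. Outside $\Omega$, the configuration $\tau(x)$ agrees with $\tau(z)=\hat q$, so $\hat p'=\tau(x)$. Hence $x'=x$, $z'=z$, and $\rho(p',q')=(p,q)$.
\end{proof}

\begin{theorem}\label{t:nonrep}
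Let $X$ be a non-replicating variety, in any characteristic, and let $G$ be a group. If $CA_{alg}(G,X_a,K)$ is directly finite for every $a\in J$, then so is $CA_{alg}(G,X,K)$.
\end{theorem}

\begin{proof}
Suppose that $\sigma\tau=\Id$ and that $\tau$ is not surjective. We shall show that $X$ is replicating. By Lemma~\ref{l:power} and the hypothesis, we may assume that $\tau$ and $\sigma$ restrict to mutually inverse bijections of each $X_a^G$. Call $I\subset J$ \emph{bad} if $X_I^G$ is not contained in the image of $\tau$. Then $J$ is bad, and every bad set has at least two elements.

Fix a bad set $I$ and $a\in J$. Let $I'$ be the set of $b\in J$ for which there is $z_b\in\N^I$ such that the coordinate $c_b$ is unbounded on
\[
\{c\in\N^J\colon z_b+na\preceq c\text{ for some }n\}.
\]
Clearly $a\in I'$. Put $z(I,a)=\sum_{b\in I'}z_b$. Adding relations, we find that for every $p\in\N^{I'}$,
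\begin{equation}\label{e:produce}
z(I,a)+na\preceq p+r\qquad\text{for some }n\in\N,\ r\in\N^J.
\end{equation}

\begin{Claim}
The set $I'$ is bad.
\end{Claim}

\begin{proof}[Proof of the Claim]
For $z\in\N^I$, let
\[
U(z)=\{c\in\N^J\colon z+p\preceq c\text{ for some }p\in\N^{I'}\}.
\]
If $c\in U(z)$, then \eqref{e:produce} gives $z+z(I,a)+na\preceq c+r$ for some $n,r$. By the definition of $I'$, the projection $\Delta(z)$ of $U(z)$ to $\N^{J\setminus I'}$ is therefore finite. Since $U(0)$ is closed under addition, this also gives $U(0)\subset\N^{I'}$.

Suppose that $I'$ is not bad, so that $\tau\sigma=\Id$ on $X_{I'}^G$. Let $u\in I'^G$ equal $a$ outside a finite set. Lemma~\ref{l:exchange} applies to $u$ both for $(\tau,\sigma)$ and for $(\sigma,\tau)$. As $U(0)\subset\N^{I'}$, both $\bar\tau u$ and $\bar\sigma u$ lie in $I'^G$. By locality the same holds for all $u\in I'^G$. Thus $\tau$ and $\sigma$ restrict to mutually inverse bijections of $X_{I'}^G$.

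Since $I$ is bad and the image of $\tau$ is closed, there is a configuration $y$ with $\tau\sigma y\ne y$ which takes values in $X_I$ on a finite set $E$ and a constant value in $X_a$ elsewhere. Let $z\in\N^I$ count the components containing the points $y(g)$, $g\in E$. For a configuration $x$ with finitely many values outside $X_{I'}$, let $\delta(x)\in\N^{J\setminus I'}$ count these values by component. Put
\[
W=\{x\colon\delta(x)\in\Delta(z)\}.
\]
Then $y\in W$.

We check that $\tau(W)\subset W$. Let $x\in W$. Replacing its values by points of $X_a$ outside a sufficiently large finite set changes neither $\delta(x)$ nor $\delta(\tau x)$. Lemma~\ref{l:exchange} then gives $\delta(x)+p_1\preceq\delta(\tau x)+p_2$, and the definition of $W$ gives $z+p_3\preceq\delta(x)+p_4$, with all $p_i\in\N^{I'}$. So $z+p_1+p_3\preceq\delta(\tau x)+p_2+p_4$, that is, $\tau x\in W$.

Now apply Lemma~\ref{l:reduction}, marking the components $X_b$ and the finitely many values of $y$. We get reductions of $\tau$ and $\sigma$ which are compatible with the same $\bar\tau$, satisfy $\sigma\tau=\Id$, and are mutually inverse on $B^G$, where $B=X_{I'}(\F_q)$. Moreover, $\tau\sigma$ does not fix the reduction of $y$. The inclusion $\tau(W)\subset W$ is a property of $\bar\tau$, so it holds for the subset of $X(\F_q)^G$ defined by $\delta(x)\in\Delta(z)$. This subset is admissible, as $\Delta(z)$ is finite, and it contains the reduction of $y$. This contradicts Proposition~\ref{p:defects}.
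\end{proof}

Let $t\ge1$ be an integer bounding the coordinates of the finitely many vectors $z(I,a)$. For each bad set $I$, put $s_I=t\sum_{b\in I}b$, a mixed vector. Since $s_I-z(I,a)\in\N^J$, relation \eqref{e:produce} with $p=2s_{I'}$ gives $s_I+na\preceq2s_{I'}+r$ for some $n,r$. By the Claim, $\cS=\{s_I\colon I\text{ bad}\}$ satisfies Definition~\ref{d:rep}.
\end{proof}

\begin{corollary}\label{c:nonrep}
Let $X$ be a non-replicating variety and $G$ a group. If $K[G]$ is stably finite or $X$ is complete, then $CA_{alg}(G,X,K)$ is directly finite.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{t:nonrep} with the case $m=1$ of Theorem~\ref{t:B}, or with Proposition~\ref{p:complete}.
\end{proof}

\section{Proof of the main result: replicating varieties}\label{s:rep}

The construction starts from the following result.

\begin{theorem}[\cite{oai-odd,blmm}]\label{t:input}
There are a finite field $k$ of odd characteristic, a finitely generated group $\Gamma_0$, and $\alpha,\beta\in k[\Gamma_0]$ with $\beta\alpha=1$ and $\alpha\beta\ne1$.
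\end{theorem}

Fix these data and put $e=1-\alpha\beta$. Then $e^2=e\ne0$ and $e\alpha=\beta e=0$.

\subsection{A linear automaton which records differences}
We first enlarge the group. The next lemma is a variant of the theorem of Bonvallet, Hartley, Passman and Smith \cite{bhps} on simple augmentation ideals.

\begin{lemma}\label{l:ideal}
There is a finitely generated group $\Gamma\supset\Gamma_0$ such that the two-sided ideal $(e)\subset k[\Gamma]$ contains $\gamma-1$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Up to multiplication by a unit, $e=1+\sum_{i=1}^nc_ix_i$ with $c_i\in k$ and $x_i\in\Gamma_0\setminus\{1\}$. Here $n\ge1$, since $e\alpha=0$. Pass to the restricted wreath product $\Z^n\wr\Gamma_0$, and let $y_1,\dots,y_n$ be a basis of the copy of $\Z^n$ at the identity. Write $y^x=xyx^{-1}$. If the $f_j$ lie in the group algebra of the base group, the operation $f\mapsto fy_i-y_i^{x_i}f$ sends $\sum_jf_jx_j$ to $\sum_jf_j(y_i^{x_j}-y_i^{x_i})x_j$, where $x_0=1$. Applying it for $i=1,\dots,n$ shows that $(e)$ contains $\prod_i(1-z_i)$, where the elements $z_i=y_i^{-1}y_i^{x_i}$ form a basis of a free abelian group $F$.

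Choose $w_1,\dots,w_{2n-1}\in F$, any $n$ of which are independent. After finitely many HNN extensions, every $n$-term subsequence of $(w_j)$ is conjugate to $(z_1,\dots,z_n)$. Then $(e)$ contains the product of any $n$ of the elements $1-w_j$. A prime ideal of $k[F]$ containing $(e)\cap k[F]$ must therefore contain at least $n$ of these elements. The corresponding $w_j$ generate a subgroup of finite index in $F$. So there is $N\ge1$ such that $z_1^N-1$ lies in all these primes, and is thus nilpotent modulo $(e)$. Raising it to a large power of the characteristic, we obtain $z-1\in(e)$ for some $z\ne1$.

The group constructed so far embeds in a finitely generated simple group $\Gamma$, as does every countable group \cite[\S IV.3]{ls}. The set $\{\gamma\in\Gamma\colon\gamma-1\in(e)\}$ is a nontrivial normal subgroup, hence all of $\Gamma$.
\end{proof}

\begin{lemma}\label{l:storage}
There are a finite $k$-vector space $V$ and a non-surjective linear map $\theta\colon V^\Gamma\times k^\Gamma\to V^\Gamma$, given by a local rule, with the following property. The configuration $v$ and, for each $m\in\Gamma$, the configuration $\gamma\mapsto\xi(\gamma m)-\xi(\gamma)$ can be computed from $\theta(v,\xi)$ by local rules.
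\end{lemma}

\begin{proof}
Let $k[\Gamma]$ act on $k^\Gamma$ by $(m\xi)(\gamma)=\xi(\gamma m)$. This is a faithful left action by cellular automata. Let $(m_i)$ be a finite generating family of $\Gamma$. By Lemma~\ref{l:ideal}, we can write $m_i-1=\sum_{j=1}^Np_{ij}eq_j$ in $k[\Gamma]$. Put $q_0=0$, $V=k^{N+1}$, and
\[
\theta(v,\xi)_j=\alpha v_j+eq_j\xi\qquad(0\le j\le N).
\]
Then $v_j=\beta\,\theta(v,\xi)_j$ and $(m_i-1)\xi=\sum_{j\geq 1}p_{ij}e\,\theta(v,\xi)_j$. Every $m-1$ lies in the left ideal generated by the $m_i-1$, so $(m-1)\xi$ is recovered too. Finally, $e\,\theta(v,\xi)_0=0$ and $e\ne0$, so $\theta$ is not surjective.
\end{proof}

\subsection{A decomposition of a power of the alphabet}

\begin{lemma}\label{l:decomposition}
Let $X$ be replicating and let $V$ be a nonempty finite set. For every sufficiently large prime $n$, with $H=\Z/n\Z$, there is an $H$-equivariant isomorphism
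\[
X^H\simeq(H\times V\times P)\sqcup Q,
\]
where $P,Q$ are varieties such that $P\times Q$ is a retract of $P\times P$. Here $H$ acts on $X^H$ by the shift and on $H\times V\times P$ by translation of the first factor, and $Q$ is an $H$-invariant union of connected components of $X^H$.
\end{lemma}

\begin{proof}
Iterating Definition~\ref{d:rep}, we find that for all $s\in\cS$, $a\in J$ and $T\in\N$,
\begin{equation}\label{e:iterate}
s+ma\preceq(T+1)s'+r\qquad\text{for some }m\in\N,\ s'\in\cS,\ r\in\N^J.
\end{equation}
This property persists if we replace each element of $\cS$ by a positive multiple. So we may assume that all elements of $\cS$ have the same length $|s|=\kappa$ and that their nonzero coordinates are at least $2$. Fix $T=\kappa+3$. Since $m$ can be increased in \eqref{e:iterate}, we fix one $m$ which works for all $s$ and $a$. The implied constants below do not depend on $n$ or on the vectors considered.

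The connected components of $X^H$ are indexed by the words in $J^H$. For $|c|=n$, let $N(c)=n!/\prod_ac_a!$ be the number of words with letter counts $c$. The corresponding components are isomorphic to $X^c$. Call $c$ \emph{seeded} if $c-s\in\N^J$ for some $s\in\cS$. In that case $N(c)\ge\binom n2$, and $H$ acts freely on these words, because they are nonconstant and $n$ is prime.

Put $p(c)=\lfloor N(c)/(n|V|)\rfloor$ if $c$ is seeded, $p(c)=0$ otherwise, and $q(c)=N(c)-n|V|p(c)$. Selecting $|V|p(c)$ orbits for each $c$ gives a decomposition of the required form. In it, $P$ consists of $p(c)$ copies and $Q$ of $q(c)$ copies of each $X^c$. For large $n$ and seeded $c$ we have $p(c)\ge N(c)/(2n|V|)>0$, so $P$ is nonempty. The constant words show that $Q$ is nonempty.

Let $c$ be seeded and let $|d|=n$. Choose $s\in\cS$ with $c-s\in\N^J$, and $a\in J$ with $d_a$ maximal, so that $d_a\ge n/|J|$. With $s',r$ as in \eqref{e:iterate}, put
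\[
c'=c-s+s',\qquad d'=d-ma+Ts'+r.
\]
These are seeded vectors of length $n$, and $c+d\preceq c'+d'$. Changing one letter alters $N$ by a factor of at most $n$, so $N(c)\le n^\kappa N(c')$. We claim that
\begin{equation}\label{e:count}
q(d)=O(n^{1-T})\,N(d').
\end{equation}
If $d$ is seeded, then $q(d)<n|V|$. On the other hand $N(d')\ge\binom nT$, since two coordinates of $d'$ are at least $T$. This gives \eqref{e:count}.

If $d$ is not seeded, there is $b$ with $d_b<s'_b\le\kappa$, and $b\ne a$ for large $n$. We pass from $d$ to $d'$ by changing at most $m$ letters $a$ into other letters, at least $T$ of them into $b$. A change of $a$ into a letter $f$ multiplies $N$ by at least $(d_a-m)/(d_f+m)$. This ratio is at least $1/2$ for every $f$, and at least a positive constant times $n$ for $f=b$. So $q(d)=N(d)=O(n^{-T})N(d')$, and \eqref{e:count} holds again.

Together, these estimates give
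\[
p(c)q(d)=O(n^{\kappa+2-T})\,p(c')p(d')=O(n^{-1})\,p(c')p(d').
\]
The map $(c,d)\mapsto(c',d')$ moves vectors by a bounded amount, so its fibres have bounded size. For large $n$ we can therefore map the connected components of $P\times Q$ injectively to those of $P\times P$, sending components of type $(c,d)$ to components of type $(c',d')$. Each component is a retract of its image. Extending the retractions by a constant map on the unused components completes the proof.
\end{proof}

\subsection{The cellular automaton}

\begin{theorem}\label{t:rep}
If $X$ is replicating, in any characteristic, then for all large primes $n$ the monoid $CA_{alg}(\Gamma\times\Z/n\Z,X,K)$ is not directly finite.
\end{theorem}

\begin{proof}
Take $V,\theta$ from Lemma~\ref{l:storage}, and then $H,P,Q$ from Lemma~\ref{l:decomposition}. Let $M\subset\Gamma$ be a symmetric memory set of $\theta$ containing $1$, ordered with $1$ first. Applying the split embedding $P\times Q\to P\times P$ repeatedly, we obtain morphisms
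\[
\iota_j\colon P\times Q^j\to P^{j+1},\qquad\rho_j\colon P^{j+1}\to P\times Q^j\qquad(j\ge0)
\]
with $\rho_j\iota_j=\Id$. Put $G=\Gamma\times H$ and identify $X^G$ with $(X^H)^\Gamma$.

Let $x\in X^G$. Let $S$ be the set of $\gamma\in\Gamma$ with $x(\gamma)\notin Q$, and write $x(\gamma)=(h(\gamma),v(\gamma),p(\gamma))$ for $\gamma\in S$. Extend $v$ by zero outside $S$, let $\xi\in k^\Gamma$ be the indicator function of $S$, and put $v'=\theta(v,\xi)$. By linearity, $v'$ vanishes outside $SM$.

Attach each $\gamma\in SM$ to $\gamma m$, where $m$ is the first element of $M$ with $\gamma m\in S$. This partitions $SM$ into \emph{clusters} $\{\gamma_0,\dots,\gamma_j\}$ with $\gamma_0\in S$ and $\gamma_1,\dots,\gamma_j\notin S$. We list a cluster in the order of the elements $\gamma_0^{-1}\gamma_i\in M$. For each cluster, put $h=h(\gamma_0)$ and
\[
(p'_0,\dots,p'_j)=\iota_j\big(p(\gamma_0),\,h^{-1}x(\gamma_1),\dots,h^{-1}x(\gamma_j)\big).
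\]
Define
\[
\tau(x)(\gamma_i)=(h,v'(\gamma_i),p'_i),\qquad\tau(x)(\gamma)=x(\gamma)\in Q\quad\text{for }\gamma\notin SM.
\]
The rule is local and commutes with $\Gamma$. It commutes with $H$ as well, since an element of $H$ translates $h$ and leaves $S$, $v$, $p$ and $h^{-1}x(\gamma_i)$ unchanged. The discrete data $S,h,v$ depend only on the connected components containing the values of $x$, and once these components are fixed the rule is a morphism. So $\tau\in CA_{alg}(G,X,K)$.

We now recover $x$ from $\tau(x)$. The connected components containing the values of $\tau(x)$ show the set $SM$, the configuration $v'$, and the element $h$ used at each site of $SM$. By Lemma~\ref{l:storage}, they locally determine $v$ and the differences $\xi(\gamma m)-\xi(\gamma)$, $m\in M$. If one of these differences is nonzero at $\gamma$, it equals $1$ or $-1$, and since $k$ has odd characteristic it determines $\xi(\gamma)$. If they all vanish, then $\gamma\in S$ exactly when $\gamma\in SM$. Thus $S$ and the clusters are determined locally. Applying $\rho_j$ and then $h$ recovers $x$ on each cluster, and $x=\tau(x)$ outside $SM$.

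Hence there is a finite $\Omega\subset G$ such that, on each connected component of $X^\Omega$ containing some pattern $\tau(x)|_\Omega$, one morphism sends all such patterns to $x(1_G)$. Extend these morphisms by a constant on the other components. We obtain the local map of some $\sigma\in CA_{alg}(G,X,K)$ with $\sigma\tau=\Id$.

Finally, choose $v'$ outside the image of $\theta$, and any $h\in H$ and $p\in P$. The configuration $\gamma\mapsto(h,v'(\gamma),p)$ is not in the image of $\tau$. So $\tau\sigma\ne\Id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Put $G_0=\Gamma\times\Q/\Z$. Clearly (i) implies (ii). The group $G_0$ contains every $\Gamma\times\Z/n\Z$. The relations $\sigma\tau=\Id$ and $\tau\sigma\ne\Id$ persist when the same local maps are used over a larger group. So (ii) implies (iii) by Theorem~\ref{t:rep}. Corollary~\ref{c:nonrep} and Kaplansky's theorem show that (iii) implies (i).
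\end{proof}

\section{Applications}\label{s:applications}

\subsection{Testing the criterion}
Call a linear form $f\colon\R^J\to\R$ \emph{monotone} if $c\preceq c'$ implies $f(c)\le f(c')$. One example is given by $f(a)=\dim X_a$. By the K\"unneth formula, another is given by the logarithm of the sum of the $\ell$-adic Betti numbers of $X_a$.

\begin{corollary}\label{c:test}
Suppose that $K$ has characteristic zero or that $X$ is complete.
\begin{enumerate}[\rm (a)]
\item If some monotone form attains its maximum on $J$ at a single element, then $CA_{alg}(G,X,K)$ is directly finite for every group $G$. This applies in particular when $m(X)=1$.
\item Suppose that for each $a\in J$ there is $n\ge1$ such that $X_a^n$ is a retract of another connected component of $X^n$. Then $CA_{alg}(G_0,X,K)$ is not directly finite.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $a$ be the maximizing element. If $X$ were replicating, then \eqref{e:iterate} would give, for a fixed $s\in\cS$ and every $T$,
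\[
\sum_bs_b\big(f(a)-f(b)\big)\ \ge\ (T+1)\min_{b\ne a}\big(f(a)-f(b)\big),
\]
because $s'$ is mixed. This is impossible, so Theorem~\ref{t:A} applies.

(b) Let $\cS=\{a+b\colon a\ne b\}$. For each $a$ we have $na\preceq c$ with $c_b\ge1$ for some $b\ne a$. Hence, for any $s\in\cS$,
\[
s+(2n+2)a\preceq s+2c+2a=2(a+b)+r\qquad\text{with }r\in\N^J.
\]
So $X$ is replicating, and Theorem~\ref{t:A} applies again.
\end{proof}

We can now verify the examples of the Introduction. Part (a) covers those with $m(X)=1$. It covers $\mathbb G_m\sqcup\A^2\sqcup\A^2$ by means of the Betti numbers. For two non-isogenous elliptic curves, $c\preceq c'$ forces $X^c\simeq X^{c'}$ and hence $c=c'$, so every linear form is monotone and (a) applies.

Part (b) covers $\A^1\sqcup\A^1\sqcup\{\mathrm{pt}\}$, with $n=1$. For the last example, let $\mathfrak a$ be a nonprincipal ideal in the ring of integers $\mathcal O$ of an imaginary quadratic field with class number $h$. The curves $E=\C/\mathcal O$ and $E'=\C/\mathfrak a$ are not isomorphic. By Steinitz's theorem $\mathfrak a^{\oplus h}\simeq\mathcal O^{\oplus h}$, so $E'^h\simeq E^h$, and (b) applies to $E\sqcup E'$.

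\subsection{The near ring}

\begin{proof}[Proof of Theorem~\ref{t:C}]
The ring $k[G]$ embeds in $R(k,G)$ as the linear forms \cite[Proposition~10.5]{phung-2020}, which gives one implication. Conversely, suppose that $k[G]$ is directly finite and that $\alpha\star\beta=X_{1_G}$ in $R(k,G)$. Let $K$ be an algebraic closure of $k$. Under the isomorphism $R(K,G)\simeq CA_{alg}(G,\A^1,K)$ of \cite[Theorem~10.8]{phung-2020}, the elements $\alpha,\beta$ correspond to $\sigma,\tau$ with $\sigma\tau=\Id$. The image of the zero configuration under $\tau$ is a constant $c\in k$. The differentials $d\tau_0$ and $d\sigma_c$ therefore lie in $k[G]$, and $d\sigma_c\,d\tau_0=1$. So $d\tau_0$ is invertible. Lemma~\ref{l:linear} gives $\tau\sigma=\Id$, that is, $\beta\star\alpha=X_{1_G}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhps}
K.~Bonvallet, B.~Hartley, D.~S. Passman, and M.~K. Smith, \emph{Group rings with simple augmentation ideals}, Proc. Amer. Math. Soc., 56 (1976), pp.~79--82.

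\bibitem{blmm}
E.~I. Bunina, W.~Lee, A.~Miasnikov, and K.~Muliarchyk, \emph{Failure of direct finiteness for group algebras in every odd characteristic}, arXiv:2610.22536 (2026).

\bibitem{ckt}
S.~Capobianco, J.~Kari, and S.~Taati, \emph{Post-surjectivity and balancedness of cellular automata over groups}, Discrete Math. Theor. Comput. Sci., 19 (2017); arXiv:1507.02472.

\bibitem{csc}
T.~Ceccherini-Silberstein and M.~Coornaert, \emph{Cellular Automata and Groups}, Springer, 2010.

\bibitem{ccp}
T.~Ceccherini-Silberstein, M.~Coornaert, and X.~K. Phung, \emph{On injective endomorphisms of symbolic schemes}, Comm. Algebra, 47 (2019); arXiv:1712.05716.

\bibitem{ccp-model}
T.~Ceccherini-Silberstein, M.~Coornaert, and X.~K. Phung, \emph{First-order model theory and Kaplansky's stable finiteness conjecture}, arXiv:2310.09451 (2023).

\bibitem{er}
R.~Ehrenborg and M.~A. Readdy, \emph{On valuations, the characteristic polynomial, and complex subspace arrangements}, Adv. Math., 134 (1998), pp.~32--42.

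\bibitem{elek}
G.~Elek and E.~Szab\'o, \emph{Sofic groups and direct finiteness}, J. Algebra, 280 (2004), pp.~426--434.

\bibitem{gromov}
M.~Gromov, \emph{Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc., 1 (1999), pp.~109--197.

\bibitem{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES, 28 (1966).

\bibitem{kap}
I.~Kaplansky, \emph{Fields and Rings}, 2nd ed., University of Chicago Press, 1972.

\bibitem{kari}
J.~Kari, \emph{Representation of reversible cellular automata with block permutations}, Math. Systems Theory, 29 (1996), pp.~47--61.

\bibitem{lw}
S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math., 76 (1954), pp.~819--827.

\bibitem{ls}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{milne}
J.~S. Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

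\bibitem{oai-2}
OpenAI, \emph{A counterexample to Kaplansky's direct-finiteness conjecture in characteristic two}, preprint, 23 September 2026, \url{github.com/openai/math}.

\bibitem{oai-odd}
OpenAI, \emph{A counterexample to Kaplansky's direct-finiteness conjecture in odd characteristic}, preprint, 26 September 2026, \url{github.com/openai/math}.

\bibitem{phung-2020}
X.~K. Phung, \emph{On sofic groups, Kaplansky's conjectures, and endomorphisms of pro-algebraic groups}, J. Algebra, 562 (2020), pp.~537--586.

\bibitem{phung}
X.~K. Phung, \emph{A geometric generalization of Kaplansky's direct finiteness conjecture}, arXiv:2111.07930 (2021).

\bibitem{phung-weak}
X.~K. Phung, \emph{Weakly surjunctive groups and symbolic group varieties}, arXiv:2111.13607 (2021).

\end{thebibliography}

\end{document}
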